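\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\indiq}{{\mathbf 1}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Pro{{\mathbb P}}
\def\dd{{\mathrm d}}
\def\cB{{\mathcal B}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\e{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title[Neurons with active dendrites: a short proof]{On the mean-field limit of a toy network of neurons with active dendrites: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a large network of neurons whose spikes create, on the dendrites of the other neurons, fronts that annihilate when they collide. Fournier, Tanr\'e and Veltz showed that the heuristic mean-field limit of this network exists and is unique. We give a short proof of their result under the same assumptions, including the identification of the interaction term as the limit of a number of fronts. We count the fronts directly in small light-cone diamonds, in each of which a neuron spikes at most once, so that no theorem on non-uniform random clouds is needed. The limit equation is then solved, without truncation, by one application of the Banach fixed point theorem. Beyond textbook material, we use only the value $2$ of the constant in Ulam's problem.
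\end{abstract}

\maketitle

\section{Introduction and motivation}

The purpose of this note is to simplify the proof of the existence and uniqueness theorem of Fournier, Tanr\'e and Veltz \cite{ftv}.

\subsection{The particle systems}
In the model of \cite{ftv}, a neuron consists of a potential in $[v_{min},\infty)$ and of a dendrite $[0,L]$, the soma sitting at $0$. It receives about $N$ synapses, placed independently on the dendrite with density $H$. A spike resets the potential of the emitting neuron to $v_{min}$. After a delay $\theta\geq 0$, it also launches two fronts, with velocities $\pm\rho$, from each synapse that this neuron feeds. Colliding fronts destroy each other, and a front that reaches a soma raises the corresponding potential by $wN^{-1/2}$. Otherwise the potentials follow $v'=F(v)$. Spikes occur at rate $\lambda(v)$ in the \emph{soft model}, and on reaching a level $v_{max}$ in the \emph{hard model}.

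\subsection{Goal of the paper}
Suppose that for large $N$ the neurons become independent, and that the total excitation received by each of them during $[0,t]$ approaches a deterministic number $\kappa_t$. Then $\kappa$ has to reproduce itself: if $N$ independent neurons driven by $\kappa$ feed one dendrite, and if $K^N_t$ fronts reach its soma by time $t$, then $wN^{-1/2}K^N_t\to\kappa_t$. The main result of \cite{ftv} is that exactly one function $\kappa$ has this property. It is obtained in three stages:

(a) $K^N_t$ is the length of a longest chain in a planar cloud of points;

(b) $N^{-1/2}K^N_t$ tends to a functional $\Gamma_t$ of the mean spiking rate;

(c) the resulting equation for $\kappa$ is well-posed.

\noindent We prove all three, for the soft model and for the explicit case of the hard model treated in \cite{ftv}. As in that paper, the asymptotic independence only motivates the problem and is not proved.

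\subsection{Informal description of the proof}
For (a), the proof in \cite{ftv} finds out, by a case analysis, which front destroys which. We instead write down a family of growing intervals, and observe that their endpoints obey the rules that define the fronts.

Stage (b) is the longest part of \cite{ftv}. The cloud is not i.i.d., since all the spikes of one neuron arrive at the same synapse. It is therefore cut into time slabs on which it is i.i.d., and a theorem of Calder, Esedo\=glu and Hero \cite{ceh} is transported to tubes inside each slab. One then has to glue nearly optimal paths across the slabs, and to reconcile several variational problems. Our point is that the dependence and the non-uniformity can be removed by the \emph{same} localization. In a small order interval, which we call a diamond, each neuron puts at most one point, and the density is almost constant. Moreover, twice the square root of the area of a diamond is exactly the length element appearing in $\Gamma_t$. A string of diamonds thus produces a Riemann sum for $\Gamma_t$. The theorem of \cite{ceh}, the gluing of paths and the auxiliary variational problems all disappear.

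For (c), in the delicate case $\theta=0$, \cite{ftv} proves uniqueness, constructs solutions of truncated equations, and then removes the truncation by uniform estimates. We notice that the map whose fixed points are sought is sublinear. Indeed, a spike consumes at least a fixed amount of potential, so that an input of size $R$ causes $O(R)$ spikes, which the dendrite turns into an output of size $O(\sqrt R)$. Large balls are therefore invariant, and a contraction argument gives existence and uniqueness together.

\subsection{Bibliographical comments}
The one external result that we use is the solution of Ulam's problem. If $(Z_i)_{i\geq 1}$ are independent and uniform on a rectangle with sides parallel to the axes, and if $\Lambda_n$ is the largest size of a subset of $\{Z_1,\dots,Z_n\}$ that is totally ordered for the coordinatewise order, then
\begin{equation}\label{ulam}
\lim_{n\to\infty} n^{-1/2}\Lambda_n=2 \quad\hbox{a.s.}
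\end{equation}
Hammersley \cite{h} showed that there is a limit, and its value is due to Logan and Shepp \cite{ls} and Vershik and Kerov \cite{vk}. The almost sure form follows, for instance, from the concentration inequality of Frieze \cite{f}. We need \eqref{ulam} only in stage (b), where it supplies the constant in $\Gamma_t$. The proof in \cite{ftv} also depends on it, through \cite{ceh}.

Deducing a variational formula from \eqref{ulam} by freezing the density on small cells is the idea of Deuschel and Zeitouni \cite{dz}, developed in \cite{ceh}. Bachmat \cite{b} surveys its reading in terms of light cones, order intervals and proper time. The H\"older estimate of Lemma~\ref{gam} adapts an argument of \cite{ceh}. The sets used in stage (a) are bounded by Hammersley's lines. They are the layers of the polynuclear growth model, see Pr\"ahofer and Spohn \cite{ps}.

Looking for the input as a fixed point is standard for mean-field neuron models, see Robert and Touboul \cite{rt} and Cormier, Tanr\'e and Veltz \cite{ctv}. From \cite{ftv} we keep the use of the refractory period, the idea that resets control the spiking rate, the lower bound and the $L^1$ coupling of Steps 3 and 4 in the proof of Theorem~\ref{soft}, and the differential equation for the hard model. All of these are proved again below. We know of no earlier proof of the results of \cite{ftv} other than the original one.

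\subsection{Plan of the paper}
Section~\ref{s2} contains the statements. Stages (a) and (b) are carried out in Sections~\ref{s3} and~\ref{s4}. Sections~\ref{s5} and~\ref{s6} deal with the hard and the soft model.

\section{Main result}\label{s2}

Throughout, we fix $L,\rho,w>0$, $v_{min}\in\R$ and a continuous probability density $H$ on $[0,L]$. We call $\cR$ the set of continuous non-decreasing functions $r:[0,\infty)\to\R_+$ with $r_0=0$.

\subsection{The functional $A$}

\begin{defin}
Order $\R^2$ by setting $(s,x)\preceq(s',x')$ when $|x'-x|\leq\rho(s'-s)$. A chain is a totally ordered set. For a locally finite set $\nu\subset[0,\infty)\times[0,L]$, let $A(\nu)$ be the supremum of the sizes of its chains, and let $A_t(\nu)=A(\{M\in\nu : M\preceq(t,0)\})$.
\end{defin}

\begin{prop}\label{fronts}
Let $\nu\subset[0,\infty)\times[0,L]$ be locally finite and such that
\begin{equation}\label{gen}
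|x-x'|\neq\rho|s-s'| \quad\hbox{for all distinct } (s,x),(s',x')\in\nu.
\end{equation}
For each $(s,x)\in\nu$, launch from $x$ at time $s$ two fronts with velocities $\pm\rho$. Remove a front when it meets another one or reaches an end of $[0,L]$. Then $A_t(\nu)$ fronts reach $0$ during $[0,t]$, and $A(\nu)$ fronts do so in all.
\end{prop}

\subsection{The functional $\Gamma$}

\begin{defin}
Let $\cL_t$ be the set of $\rho$-Lipschitz paths $\beta:[0,t]\to[0,L]$ with $\beta(t)=0$, and let $\cB_t$ consist of those that are $C^1$ with $\sup|\beta'|<\rho$. For $g:[0,\infty)\to\R_+$ measurable, put
$$
\cI_t(g,\beta)=\sqrt{\frac2\rho}\int_0^t\sqrt{g(s)H(\beta(s))[\rho^2-\beta'(s)^2]}\,\dd s,
\qquad \Gamma_t(g)=\sup_{\beta\in\cB_t}\cI_t(g,\beta).
$$
\end{defin}

\subsection{The soft model}
We fix $\theta\geq 0$. The assumptions are those of \cite{ftv}.

(S1): The drift $F:[v_{min},\infty)\to\R$ is locally Lipschitz with $F(v_{min})\geq0$. The rate $\lambda:[v_{min},\infty)\to\R_+$ is continuous, and $\alpha=\inf\{v:\lambda(v)>0\}$ lies in $(v_{min},\infty)$. The initial law $f_0$ is carried by $[v_{min},\infty)$. For some $C>0$ and $p\geq1$, it has a finite moment of order $p$, and
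$$
F(v)\leq C(1+v-v_{min}),\qquad \lambda(v)\leq C(1+v-v_{min})^p \qquad (v\geq v_{min}).
$$

(S2): The law $f_0$ has compact support and charges $(\alpha,\infty)$, and $F(\alpha)\geq0$. The rate $\lambda$ is locally Lipschitz, and it is positive and non-decreasing on $(\alpha,\infty)$.

Take $V_0$ with law $f_0$ and an independent Poisson measure $\pi$ on $[0,\infty)^2$ with intensity $\dd s\,\dd u$. By a \emph{solution} of one of the equations below, we mean a c\`adl\`ag $[v_{min},\infty)$-valued process, adapted to the filtration generated by $V_0$ and $\pi$. We first prescribe the input.

\begin{prop}\label{softlin}
Assume (S1) and let $r\in\cR$.

(i) There is a pathwise unique solution $V^r$ to
\begin{equation}\label{sde}
V_t=V_0+\int_0^tF(V_s)\dd s+r_t+\int_0^t\!\int_0^\infty(v_{min}-V_{s-})\indiq_{\{u\leq\lambda(V_{s-})\}}\pi(\dd s,\dd u).
\end{equation}
It satisfies
\begin{equation}\label{mom}
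\E\Big[\sup_{t\leq T}(V_t-v_{min})^p\Big]<\infty\quad\hbox{for all }T>0.
\end{equation}

(ii) Let $(\xi_i)_{i\geq1}$ be independent copies of the set of jump times of $V^r$. Let $(X_i)_{i\geq1}$ be i.i.d. with density $H$, independent of $(\xi_i)_{i\geq 1}$, and let $\nu^r_N=\{(s+\theta,X_i): i\leq N,\ s\in\xi_i\}$. Then $\nu^r_N$ a.s. satisfies \eqref{gen} and, for every $t\geq0$,
$$
\lim_{N\to\infty}N^{-1/2}A_t(\nu^r_N)=\Gamma_t(h^\theta_r)\quad\hbox{a.s.},
$$
where $h_r(s)=\E[\lambda(V^r_s)]$ and $h^\theta_r(s)=h_r(s-\theta)\indiq_{\{s\geq\theta\}}$.
\end{prop}

By Propositions~\ref{fronts} and~\ref{softlin}, an input $\kappa\in\cR$ reproduces itself if and only if $\kappa_t=w\Gamma_t(h_\kappa^\theta)$ for all $t$. Here is the main theorem, \cite[Theorem 8]{ftv}.

\begin{theo}\label{soft}
Assume (S1). Writing $g_V(s)=\E[\lambda(V_{s-\theta})]\indiq_{\{s\geq\theta\}}$, consider the nonlinear equation
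\begin{equation}\label{nsde}
V_t=V_0+\int_0^tF(V_s)\dd s+w\Gamma_t(g_V)+\int_0^t\!\int_0^\infty(v_{min}-V_{s-})\indiq_{\{u\leq\lambda(V_{s-})\}}\pi(\dd s,\dd u).
\end{equation}

(i) A function $\kappa\in\cR$ satisfies $\kappa=w\Gamma(h^\theta_\kappa)$ if and only if $\kappa=w\Gamma(g_V)$ for some solution $V$ of \eqref{nsde} satisfying \eqref{mom}.

(ii) If $\theta>0$ or if (S2) holds, there is exactly one such $\kappa$, and \eqref{nsde} has exactly one solution satisfying \eqref{mom}.
\end{theo}

\subsection{The hard model}
Here $\theta=0$ and $\ell=v_{max}-v_{min}>0$.

(H1): The drift is a constant $I>0$, and $V_0$ has a continuous density $f_0$ on $[v_{min},v_{max}]$.

(H2): We have $f_0(v_{min})=f_0(v_{max})$ and $H(0)=\max H$.

We extend $f_0$ from $(v_{min},v_{max}]$ to $\R$ with period $\ell$. Given $r\in\cR$, the potential is $V_0+It+r_t$, reduced modulo $\ell$ to $[v_{min},v_{max})$. Its set of spike times is
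$$
\xi^r=\{t\geq 0: V_0+It+r_t\in v_{max}+\ell\N\},\qquad \N=\{0,1,\dots\}.
$$

\begin{prop}\label{hardlin}
Assume (H1) and let $r\in\cR$ be $C^1$. Build $\nu_N^r$ as in Proposition~\ref{softlin}, from independent copies of $\xi^r$. Then $\nu^r_N$ a.s. satisfies \eqref{gen} and, for every $t\geq 0$, $N^{-1/2}A_t(\nu^r_N)\to\Gamma_t(g_r)$ a.s., where $g_r(s)=f_0(v_{max}-Is-r_s)(I+r'_s)$.
\end{prop}

\begin{theo}\label{hard}
Assume (H1) and (H2). Put $\sigma=\rho H(0)w^2$ and
$$
G_0=\sigma f_0+\sqrt{\sigma^2f_0^2+2\sigma If_0},\qquad
\varphi_0(x)=\int_x^{v_{max}}\frac{\dd v}{I+G_0(v)},\qquad a=\varphi_0(v_{min}).
$$
Exactly one $C^1$ function $\kappa\in\cR$ satisfies $\kappa=w\Gamma(g_\kappa)$. Its derivative has period $a$, and
$$
\kappa_t=k\ell+v_{max}-It-\varphi_0^{-1}(t-ka)\quad\hbox{for } k\in\N \hbox{ and } t\in[ka,(k+1)a).
$$
\end{theo}

This is \cite[Theorem 11]{ftv}, where $G_0$ is also assumed to be Lipschitz.

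\section{Annihilating fronts and longest chains}\label{s3}

\begin{proof}[Proof of Proposition~\ref{fronts}]
Define the \emph{rank} of $M\in\nu$ as the largest size of a chain of $\nu$ whose last point is $M$. Let $U_k\subset\R^2$ be the union of the cones $\{P:M\preceq P\}$ over the points $M$ of rank $k$. Its section at any given time is a finite union of intervals. We call the endpoints of the components of this section the \emph{$k$-ends}.

Two points of equal rank are not comparable. Hence each point of rank $k$ lies outside the cones of the others, and starts a new component. All components grow at speed $\rho$ on both sides. So the $k$-ends are born in pairs at the points of rank $k$, travel with velocities $\pm\rho$, and vanish exactly when two of them meet.

Ends of different ranks never meet. Indeed, a point of rank $k+1$ belongs to the cone of some point of rank $k$, and to its interior by \eqref{gen}. Thus the closed set $U_{k+1}$ lies in the interior of $U_k$, and the boundaries $\partial U_k$, along which the ends travel, are pairwise disjoint. Finally, an end that has left $[0,L]$ moves away from it and meets nothing, so that it can be erased.

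The ends therefore obey the rules prescribed for the fronts. These rules determine the evolution, one event after another, so the ends are the fronts. A $k$-end reaches $0$ only once, at the first time $s$ such that $(s,0)\in U_k$. The number of arrivals during $[0,t]$ is thus the number of $k$ for which some $M\preceq(t,0)$ has rank $k$. This number is $A_t(\nu)$. Letting $t\to\infty$ gives the last claim.
\end{proof}

\section{Number of fronts for refractory spike trains}\label{s4}

We begin with the properties of $\Gamma$ that we need. Put $B=2\sqrt{\rho\|H\|_\infty}$.

\begin{lem}\label{gam}
Let $g,\tilde g:[0,\infty)\to\R_+$ be measurable and locally bounded.

(i) For $t>0$, the supremum defining $\Gamma_t(g)$ is unchanged if it is taken over $\cL_t$, or over $\cB_t^\circ=\{\beta\in\cB_t: 0<\beta<L \hbox{ on } [0,t)\}$.

(ii) For $0\leq t\leq t'$,
\begin{gather}
|\Gamma_t(g)-\Gamma_t(\tilde g)|\leq B\int_0^t\big|\sqrt{g(s)}-\sqrt{\tilde g(s)}\big|\,\dd s,\label{lip}\\
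0\leq\Gamma_{t'}(g)-\Gamma_t(g)\leq B\Big((t'-t)\int_0^{t'}g(s)\dd s\Big)^{1/2}.\label{hol}
\end{gather}
\end{lem}

\begin{proof}
(i) Extend $\beta\in\cL_t$ by $0$ after $t$, and fix $0<c<\min(\rho,L/t)$. For $\e\in(0,1)$,
$$
\beta_\e(s)=\frac{1-\e}{\e}\int_s^{s+\e}\beta(u)\dd u+\e c(t-s)
$$
belongs to $\cB_t^\circ$. As $\e\to0$, $\beta_\e\to\beta$ and $\beta_\e'\to\beta'$ a.e., so that $\cI_t(g,\beta_\e)\to\cI_t(g,\beta)$ by dominated convergence.

(ii) The bound \eqref{lip} holds for each path, hence for the suprema. Extending paths by $0$ shows that $\Gamma_t(g)\leq\Gamma_{t'}(g)$. Now take $\beta\in\cL_{t'}$, and let $u\leq t$ be the first time at which $\beta(u)\geq\rho(t-u)$. The path $s\mapsto\min(\beta(s),\rho(t-s))$ is in $\cL_t$ and equals $\beta$ on $[0,u)$. So $[0,u)$ contributes at most $\Gamma_t(g)$ to $\cI_{t'}(g,\beta)$. For the rest, we have $\rho^2-\beta'^2\leq2\rho(\rho+\beta')$ and $\int_u^{t'}(\rho+\beta')\leq\rho(t'-t)$, and the Cauchy--Schwarz inequality gives \eqref{hol}.
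\end{proof}

The next lemma is stage (b), for both models.

\begin{lem}\label{lln}
Let $\xi$ be a random locally finite subset of $[0,\infty)$ with the following properties.

(a) Its mean measure is $g(s)\dd s$, where $g$ is locally bounded and a.e. continuous.

(b) For each $T$ there is a deterministic $\delta>0$ such that a.s., the points of $\xi\cap[0,T]$ are at least $\delta$ apart.

\noindent Let $(\xi_i,X_i)_{i\geq1}$ be independent copies of $(\xi,X)$, where $X$ has density $H$ and is independent of $\xi$. Then $\nu_N=\bigcup_{i\leq N}\xi_i\times\{X_i\}$ a.s. satisfies \eqref{gen} and, for every $t\geq0$, $N^{-1/2}A_t(\nu_N)\to\Gamma_t(g)$ a.s.
\end{lem}

\begin{proof}
Condition \eqref{gen} is clear for two points with the same index $i$. For indices $i\neq j$, it holds because $X_i-X_j$ has a density and is independent of $(\xi_i,\xi_j)$. The mean measure of $\nu_N$ is $Ng(s)H(x)\dd s\dd x$, so that $\nu_N$ a.s. avoids any given null set. This settles the case $t=0$.

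Fix $t>0$, and take $\delta$ from (b) with $T=t+1$. Let $f(s,x)=g(s)H(x)$ on $S=[0,t+1]\times[0,L]$, and $f=0$ elsewhere. For $P\preceq P'$, define the \emph{diamond} $[P,P']=\{M\in\R^2:P\preceq M\preceq P'\}$. The map $(s,x)\mapsto(\rho s-x,\rho s+x)$ has Jacobian $2\rho$, and turns $\preceq$ into the coordinatewise order and diamonds into rectangles. If $P'-P=(d,y)$, the diamond has duration $d$, spatial width $\rho d$ and area
\begin{equation}\label{area}
|[P,P']|=\frac{\rho^2d^2-y^2}{2\rho}.
\end{equation}

\emph{Step 1. One diamond.} Let $Q\subset\{s\leq t+1\}$ be a diamond of duration less than $\delta$, with $|Q|\,\|f\|_\infty\leq1$. We claim that a.s.
\begin{equation}\label{loc}
2\sqrt{|Q|\inf\nolimits_Qf}\leq\liminf_N\frac{A(\nu_N\cap Q)}{\sqrt N}\leq\limsup_N\frac{A(\nu_N\cap Q)}{\sqrt N}\leq2\sqrt{|Q|\sup\nolimits_Qf}.
\end{equation}
We may assume that $|Q|>0$. By (b), each of the i.i.d. sets $(\xi_i\times\{X_i\})\cap Q$ has at most one point. By (a), it has a point in $\dd z$ with probability $f(z)\dd z$. This sequence of sets can thus be realized as follows: draw independent uniform points $(Z_i,Y_i)$ in $Q\times[0,1]$, and keep $Z_i$ when $Y_i\leq|Q|f(Z_i)$. Replacing $f$ by the constant $c=\inf_Qf$ removes points, and replacing it by $c=\sup_Qf$ adds points. In both cases the points kept are i.i.d. uniform on $Q$, and there are $c|Q|N+o(N)$ of them among the first $N$. So \eqref{loc} follows from \eqref{ulam}.

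From now on $\tau=t/n$ and $s_k=k\tau$. We take $n$ so large that $\tau\leq1$ and that Step 1 applies to all diamonds in $\{s\leq t+1\}$ of duration at most $3\tau$. For $\beta\in\cL_t$ and $1\leq k\leq n$, put
$$
Q_k(\beta)=\big[(s_{k-1},\beta(s_{k-1})),\,(s_k,\beta(s_k))\big].
$$
By \eqref{area},
\begin{equation}\label{len}
2\sqrt{|Q_k(\beta)|}=\tau\sqrt{\frac2\rho\Big[\rho^2-\Big(\frac{\beta(s_k)-\beta(s_{k-1})}{\tau}\Big)^2\Big]}.
\end{equation}

\emph{Step 2. Lower bound.} Let $\beta\in\cB_t^\circ$. Chains taken in $Q_1(\beta),\dots,Q_n(\beta)$ together form a chain below $(t,0)$, and these diamonds overlap only at their tips. By \eqref{loc}, a.s.
$$
\liminf_NN^{-1/2}A_t(\nu_N)\geq\sum_{k=1}^n2\sqrt{|Q_k(\beta)|\inf\nolimits_{Q_k(\beta)}f}.
$$
Since $\beta$ is $C^1$ and $f$ is continuous at $(s,\beta(s))$ for a.e. $s\in(0,t)$, \eqref{len} and bounded convergence show that this sum tends to $\cI_t(g,\beta)$ as $n\to\infty$. Using a maximizing sequence in $\cB_t^\circ$, we get $\liminf_NN^{-1/2}A_t(\nu_N)\geq\Gamma_t(g)$ a.s.

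\emph{Step 3. Upper bound.} Let $\cP_n$ be the set of paths in $\cL_t$ that are affine on each $[s_{k-1},s_k]$. Any chain of $\nu_N$ below $(t,0)$ lies on the graph of some $\gamma\in\cL_t$, obtained by joining its points. It is therefore covered by the $Q_k(\gamma)$. These depend only on the values $\gamma(s_k)$, so we may replace $\gamma$ by an element of $\cP_n$.

As $\cP_n$ is bounded and finite-dimensional, it has a finite subset $\cP_n'$ such that every $\gamma\in\cP_n$ is within uniform distance $\rho\tau^2$ of some $\beta\in\cP'_n$. For such a pair,
$$
Q_k(\gamma)\subset Q_k^+(\beta):=\big[(s_{k-1}-\tau^2,\beta(s_{k-1})),\,(s_k+\tau^2,\beta(s_k))\big].
$$
Applying \eqref{loc} to these finitely many diamonds, we find that a.s.
\begin{equation}\label{up}
\limsup_NN^{-1/2}A_t(\nu_N)\leq\max_{\beta\in\cP_n'}\sum_{k=1}^n2\sqrt{|Q^+_k(\beta)|\sup\nolimits_{Q_k^+(\beta)}f}.
\end{equation}

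Let $\omega_{n,k}$ be the supremum of $|\sqrt{f(z)}-\sqrt{f(z')}|$ over the points $z,z'\in S$ with times in $[s_k-2\tau,s_k+\tau]$ and positions at most $3\rho\tau$ apart. Since $H$ is uniformly continuous and $g$ is a.e. continuous, bounded convergence gives $\tau\sum_k\omega_{n,k}\to0$. For $\beta\in\cP_n$ and $s\in[s_{k-1},s_k]$, we have
$$
\sup\nolimits_{Q_k^+(\beta)}\sqrt f\leq\sqrt{f(s,\beta(s))}+\omega_{n,k}
\qquad\hbox{and}\qquad |Q_k^+(\beta)|\leq|Q_k(\beta)|+4\rho\tau^3,
$$
the latter by \eqref{area}. Moreover, the slope in \eqref{len} is now the value of $\beta'$ on $(s_{k-1},s_k)$. The sum in \eqref{up} is thus at most
$$
\cI_t(g,\beta)+\sqrt{2\rho}\;\tau\sum_{k=1}^n\omega_{n,k}+4t\sqrt{\rho\|f\|_\infty\tau}.
$$
The first term is at most $\Gamma_t(g)$ by Lemma~\ref{gam}(i). The other two do not depend on $\beta$ and vanish as $n\to\infty$.
\end{proof}

\section{The hard model}\label{s5}

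\begin{proof}[Proof of Proposition~\ref{hardlin}]
We check the assumptions of Lemma~\ref{lln}. Put $m(t)=It+r_t$. Spikes occur when $m$ reaches one of the levels $v_{max}-V_0+k\ell$, $k\in\N$, and the level with index $k$ has density $y\mapsto f_0(v_{max}-y)$ on $[k\ell,(k+1)\ell]$. The mean number of spikes in $[0,t]$ is therefore $\int_0^{m(t)}f_0(v_{max}-y)\dd y=\int_0^tg_r(s)\dd s$. The function $g_r$ is locally bounded, and continuous outside $m^{-1}(\ell\N)$. This gives (a), and (b) holds with $\delta=\ell/\max_{[0,T]}m'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
As $H(0)=\max H$, the path $\beta=0$ is optimal, and $w\Gamma_t(g)=\int_0^t\sqrt{2\sigma g(s)}\dd s$. By (H2), $f_0$ and $G_0$ are continuous on $\R$. For a $C^1$ function $\kappa\in\cR$, and with $m(t)=It+\kappa_t$, the equation thus reads
$$
(\kappa')^2=2\sigma f_0(v_{max}-m)(I+\kappa').
$$
Its only nonnegative root is $\kappa'=G_0(v_{max}-m)$. So the equation is equivalent to $m'=I+G_0(v_{max}-m)$, that is, to
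$$
\Psi(m(t))=t\quad\hbox{for all }t\geq 0,\qquad\hbox{where}\quad\Psi(y)=\int_0^y\frac{\dd u}{I+G_0(v_{max}-u)}.
$$
Now $\Psi$ is a $C^1$-diffeomorphism of $[0,\infty)$ with $\Psi'\leq1/I$. Hence $\kappa_t=\Psi^{-1}(t)-It$ is $C^1$, belongs to $\cR$, and is the only solution. The formula and the periodicity follow from $\Psi(k\ell+y)=ka+\varphi_0(v_{max}-y)$ for $y\in[0,\ell]$.
\end{proof}

\section{The soft model}\label{s6}

After a translation, we may assume that $v_{min}=0$, so that $\alpha>0$.

\begin{proof}[Proof of Proposition~\ref{softlin}]
(i) For $v<0$, set $F(v)=F(0)$ and $\lambda(v)=0$. Between jumps, $y=V-r$ solves the locally Lipschitz equation $y'=F(y+r_t)$. While $V$ stays bounded, only finitely many atoms of $\pi$ can act in a bounded time. So \eqref{sde} is solved uniquely, jump after jump, up to a possible explosion. The solution is nonnegative, because it jumps only to $0$ and cannot decrease while negative. Each jump lowers it by at least $\alpha$. If $J_t$ is the number of jumps in $[0,t]$, we thus have, for $t\leq T$ and before explosion,
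$$
1+V_t+\alpha J_t\leq1+V_0+r_T+C\int_0^t(1+V_s)\dd s.
$$
By the Gronwall lemma,
\begin{equation}\label{key}
1+V_t+\alpha J_t\leq(1+V_0+r_T)e^{CT}\qquad(t\leq T).
\end{equation}
This rules out explosion and proves \eqref{mom}.

(ii) We apply Lemma~\ref{lln} to the jump times shifted by $\theta$. By compensation, $\E[J_t]=\int_0^th_r(s)\dd s$. The process $V$ is a.s. continuous at any given time, and $\sup_{[0,T]}\lambda(V)$ is integrable by \eqref{mom}. Hence $h_r$ is continuous, and (a) holds with $g=h_r^\theta$. Between two jumps $s<s'\leq T$, the potential has to climb from $0$ to $\alpha$, so that
$$
\alpha\leq C(1+\alpha)(s'-s)+r_{s'}-r_s.
$$
Since $r$ is uniformly continuous on $[0,T]$, this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{soft}]
Put $\Phi(r)_t=w\Gamma_t(h^\theta_r)$. By \eqref{hol}, $\Phi$ maps $\cR$ into itself.

\emph{Step 1. Reduction.} If $\Phi(\kappa)=\kappa$, then $V^\kappa$ solves \eqref{nsde} and satisfies \eqref{mom}. Conversely, let $V$ solve \eqref{nsde} and satisfy \eqref{mom}. Then $g_V$ is locally bounded, so that $\kappa=w\Gamma(g_V)$ is in $\cR$ by \eqref{hol}. Uniqueness for \eqref{sde} gives $V=V^\kappa$, whence $\Phi(\kappa)=\kappa$. This proves (i), and reduces (ii) to showing that $\Phi$ has exactly one fixed point.

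The restriction of $\Phi(r)$ to $[0,T]$ depends only on that of $r$. It is therefore enough to prove existence and uniqueness on $[0,T]$, for each fixed $T>0$.

\emph{Step 2. Large balls are invariant.} Let $\cK_R$ be the set of restrictions to $[0,T]$ of the functions $r\in\cR$ with $r_T\leq R$. It is complete for the uniform distance. For $r\in\cK_R$, we combine \eqref{hol}, the identity $\int_0^Th_r=\E[J_T]$ and \eqref{key} to get
$$
\Phi(r)_T\leq wB\Big(T\int_0^Th_r(s)\dd s\Big)^{1/2}\leq wB\Big(\frac{Te^{CT}}{\alpha}\big(1+\E[V_0]+R\big)\Big)^{1/2}.
$$
Thus $\Phi(\cK_R)\subset\cK_R$ for all large $R$. Any two fixed points belong to a common such set. By the Banach theorem, it only remains to show, for each large $R$, that some iterate of $\Phi$ is a strict contraction of $\cK_R$.

If $\theta>0$, then $\Phi(r)$ on $[0,t]$ depends only on $r$ on $[0,(t-\theta)_+]$. So $\Phi^n$ is constant as soon as $n\theta\geq T$, and we are done.

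We now assume (S2) and $\theta=0$. By \eqref{key}, there is a constant $M$ such that $V^r_t\in[0,M]$ for all $r\in\cK_R$ and $t\leq T$. Let $K$ be an upper bound, on $[0,M]$, for $\lambda$ and for the Lipschitz constants of $F$ and $\lambda$.

\emph{Step 3. The rate is bounded from below.} Choose $\eta>0$ with $\Pro(V_0\geq\alpha+\eta)>0$. The event $E=\{V_0\geq\alpha+\eta,\ \pi([0,T]\times[0,K])=0\}$ has positive probability, and on $E$ the process $V^r$ has no jump in $[0,T]$. Since $F(\alpha)\geq0$, we have $F(v)\geq-K(v-\alpha)$ on $[\alpha,M]$. So, on $E$, $e^{Kt}(V^r_t-\alpha)$ cannot decrease while it is positive, and $V^r_t\geq\alpha+\eta e^{-KT}$. Consequently, for all $r\in\cK_R$ and $t\leq T$,
$$
h_r(t)\geq c:=\Pro(E)\min_{[\alpha+\eta e^{-KT},M]}\lambda>0.
$$

\emph{Step 4. Contraction.} For $r,q\in\cK_R$, put $d_t(r,q)=\sup_{[0,t]}|r-q|$ and $\Delta_t=\E|V^r_t-V^q_t|$. For $v,v'\in[0,M]$,
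$$
\int_0^\infty\big|v\indiq_{\{u\leq\lambda(v)\}}-v'\indiq_{\{u\leq\lambda(v')\}}\big|\dd u\leq K|v-v'|+M|\lambda(v)-\lambda(v')|.
$$
Subtracting the two equations \eqref{sde}, we obtain $\Delta_t\leq d_t(r,q)+(2+M)K\int_0^t\Delta_s\dd s$, and so $\Delta_t\leq e^{(2+M)KT}d_t(r,q)$. By Step 3, $|\sqrt{h_r(t)}-\sqrt{h_q(t)}|\leq K\Delta_t/(2\sqrt c)$. Hence \eqref{lip} yields a constant $D$, independent of $r$ and $q$, such that
$$
d_t(\Phi(r),\Phi(q))\leq D\int_0^td_s(r,q)\dd s\qquad(t\leq T).
$$
Iterating, $d_T(\Phi^n(r),\Phi^n(q))\leq\frac{(DT)^n}{n!}d_T(r,q)$, and $\Phi^n$ is a strict contraction for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b} E. Bachmat, \emph{Discrete spacetime and its applications}, arXiv:gr-qc/0702140 (2007).

\bibitem{ceh} J. Calder, S. Esedo\=glu and A. O. Hero, \emph{A Hamilton--Jacobi equation for the continuum limit of nondominated sorting}, SIAM J. Math. Anal. 46 (2014), 603--638.

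\bibitem{ctv} Q. Cormier, E. Tanr\'e and R. Veltz, \emph{Long time behavior of a mean-field model of interacting neurons}, Stochastic Process. Appl. 130 (2020), 2553--2595.

\bibitem{dz} J.-D. Deuschel and O. Zeitouni, \emph{Limiting curves for i.i.d. records}, Ann. Probab. 23 (1995), 852--878.

\bibitem{ftv} N. Fournier, E. Tanr\'e and R. Veltz, \emph{On a toy network of neurons interacting through their dendrites}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 1041--1071; arXiv:1802.04118. Theorem numbers refer to the arXiv version.

\bibitem{f} A. Frieze, \emph{On the length of the longest monotone subsequence in a random permutation}, Ann. Appl. Probab. 1 (1991), 301--305.

\bibitem{h} J. M. Hammersley, \emph{A few seedlings of research}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. I (1972), 345--394.

\bibitem{ls} B. F. Logan and L. A. Shepp, \emph{A variational problem for random Young tableaux}, Adv. Math. 26 (1977), 206--222.

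\bibitem{ps} M. Pr\"ahofer and H. Spohn, \emph{Universal distributions for growth processes in $1+1$ dimensions and random matrices}, Phys. Rev. Lett. 84 (2000), 4882--4885.

\bibitem{rt} P. Robert and J. Touboul, \emph{On the dynamics of random neuronal networks}, J. Stat. Phys. 165 (2016), 545--584.

\bibitem{vk} A. M. Vershik and S. V. Kerov, \emph{Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tables}, Soviet Math. Dokl. 18 (1977), 527--531.

\end{thebibliography}

\end{document}
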